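\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdeg}{sdeg}

\title[Transvections and maximal Salem degree]{Products of transvections and the maximal Salem degree of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
X.~Yu determined the maximal Salem degree of automorphisms of a K3 surface from its elliptic fibrations with infinite automorphism groups. We give a short proof of his theorem by linear algebra, without Zariski density. As an application, we show again that every supersingular K3 surface in odd characteristic has an automorphism of Salem degree $22$. The argument is uniform in the characteristic and needs neither a Torelli theorem nor a computer.
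\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective K3 surface over an algebraically closed field of characteristic $p\ge 0$, with N\'eron--Severi lattice $\NS(X)$. The spectral radius of an automorphism $f$ on $\NS(X)$ is $1$ or a Salem number. The \emph{Salem degree} of $f$ is $0$ in the first case and the degree of that number in the second. We write $\sdeg(X)$ for its maximum over $f\in\Aut(X)$.

Let $L_\infty(X)\subset \NS(X)$ be the sublattice generated by the fibre classes of those elliptic fibrations which are preserved by infinitely many automorphisms. The purpose of this note is to give an elementary proof of the following theorem. It is the main result of Yu \cite{Yu18}, where it is stated for $p\ne 2,3$.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface in any characteristic, and suppose that $d=\rk L_\infty(X)\ge 2$. Then
\begin{itemize}
\item[1)] $\sdeg(X)=d$ if $d$ is even;
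\item[2)] $\sdeg(X)=d-1$ if $d$ is odd.
\end{itemize}
\end{theorem}

We also prove the two consequences drawn in \cite{Yu18}, the first of them without restriction on the characteristics.

\begin{theorem}\label{thm:compare}
Let $X$ and $Y$ be K3 surfaces, possibly over different algebraically closed fields. If $\NS(X)$ is isometric to a sublattice of finite index in $\NS(Y)$ and $L_\infty(Y)\neq 0$, then $\sdeg(X)\ge\sdeg(Y)$.
\end{theorem}

\begin{theorem}\label{thm:ss}
Every K3 surface of Picard number $22$ in odd characteristic has an automorphism of Salem degree $22$.
\end{theorem}

Yu's proof of Theorem~\ref{thm:main} extends that of Esnault, Oguiso and Yu \cite{EOY16}, which builds on an argument of Blanc and Cantat \cite{BC16}. It constructs a group acting irreducibly on $L_\infty(X)\otimes\R$, applies a theorem of Benoist and de la Harpe \cite{BH04} to see that the group is Zariski dense in the special orthogonal group, and then shows that the unwanted characteristic polynomials define a proper closed subset. The recent version for abstract lattices in \cite{GMMRS26} refers to the same proof, and we know of no other.

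Here we construct the automorphism directly. Consider the automorphisms which act trivially on $L_\infty(X)$ modulo $3$. The only root of unity that can be an eigenvalue of one of them is $1$. Those which fix a fibre class act as Eichler transvections $t$, so that the image of $t-1$ is a plane. We choose $\lfloor d/2\rfloor$ transvections, one at a time, with linearly independent planes. When $d\ge4$, their product has no nonzero fixed vector in the sum of the planes, and so it has the required Salem degree. A trace computation handles $d\le 3$. Besides the Hodge index theorem, we quote only two facts: the finiteness of the kernel of $\Aut(X)\to {\rm O}(\NS(X))$, and the factorization which underlies the definition of the Salem degree.

Several ingredients are classical. Lemma~\ref{lem:three} goes back to Minkowski and Serre. Lemma~\ref{lem:eichler} is Eichler's formula, which appears in matrix form in \cite{EOY16,Yu18}. The computation of fixed vectors in Proposition~\ref{prop:product} is the familiar one for products of reflections in independent roots (cf.\ \cite{Ca72}). Particular products of Mordell--Weil translations were shown to have Salem degree $22$ by Sch\"utt \cite{Sch16} and Brandhorst \cite{Br15}, who computed their characteristic polynomials. What we add is the choice of independent planes (Proposition~\ref{prop:planes}) and its combination with the congruence condition.

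The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:proof}, and Section~\ref{sec:appl} treats the consequences. Both Yu and Brandhorst \cite{Br16}, who has another proof of Theorems~\ref{thm:compare} and~\ref{thm:ss}, use the cone theorem \cite{LM18}, which rests on Torelli theorems. Both also quote the case of Artin invariant one from earlier work, including \cite{EO15,EOY16,Sh16}, part of which is computer aided. We keep Yu's comparison argument but do without the cone theorem, and we settle Artin invariant one for all odd $p$ at once on a Kummer surface.

\section{Preliminaries on K3 surfaces and their fibrations}

By the Hodge index theorem, the lattice $\NS(X)=\Pic(X)$ is \emph{hyperbolic}, that is, of signature $(1,\rk\NS(X)-1)$. A polarized K3 surface has finitely many automorphisms \cite[Chapter~5, \S3]{Hu16}, so $\Aut(X)$ acts on $\NS(X)$ with finite kernel.

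An \emph{elliptic fibration} is a morphism $X\to\P^1$ whose general fibre is a smooth curve of genus one. No section is required. Let $\sE_\infty(X)$ be the set of fibre classes of elliptic fibrations which have infinite stabilizer in $\Aut(X)$. This set is $\Aut(X)$-stable and generates $L_\infty(X)$. Its elements are isotropic, and $(e,e')>0$ for distinct $e,e'\in\sE_\infty(X)$.

\begin{lemma}\label{lem:reduce}
If $L=L_\infty(X)$ has rank at least $2$, then $L$ is hyperbolic, $\Aut(X)$ acts on $L$ with finite kernel, and all eigenvalues of automorphisms on $L^\perp$ are roots of unity.
\end{lemma}

\begin{proof}
For distinct $e,e'\in\sE_\infty(X)$, the vector $e+e'\in L$ has positive square. Hence $L$ is hyperbolic and $L^\perp$ is negative definite. The group ${\rm O}(L^\perp)$ is then finite, which gives the other two claims.
\end{proof}

\section{Preliminaries on Salem numbers and transvections}

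Let $L$ be a hyperbolic lattice of rank $d\ge 2$ and put $V=L\otimes\Q$. Orthogonal complements are taken in $V$. Let ${\rm O}^+(L)$ be the group of isometries of $L$ preserving each component of $\{x\in L\otimes\R : (x,x)>0\}$.

A \emph{Salem polynomial} is a monic irreducible polynomial in $\Z[x]$ with two real roots $\lambda>1$ and $\lambda^{-1}$, and with all other roots on the unit circle. Its degree is even, possibly $2$, and $\lambda$ is called a \emph{Salem number}.

\begin{proposition}[{\cite{Mc02}, \cite[Proposition 2.5]{Og06}}]\label{prop:salem}
Counted with multiplicity, at most one irreducible factor of the characteristic polynomial of $g\in{\rm O}^+(L)$ is a Salem polynomial, and the others are cyclotomic.
\end{proposition}

The \emph{Salem degree} of $g$ is the degree of the Salem factor, or $0$ if there is none. We write $g\equiv 1$ if $g$ acts trivially on $L/3L$.

\begin{lemma}\label{lem:three}
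If $g\equiv 1$ and a root of unity $\zeta$ is an eigenvalue of $g$, then $\zeta=1$.
\end{lemma}

\begin{proof}
As an eigenvalue of the integral matrix $(g-1)/3$, the number $(\zeta-1)/3$ is an algebraic integer. Its conjugates have modulus at most $2/3$, so its norm is $0$.
\end{proof}

\begin{lemma}\label{lem:eichler}
Let $t\neq 1$ be an isometry of $L$ with $t\equiv 1$ which fixes an isotropic vector $e\ne0$. Then there is $w\in e^\perp$ with $(w,w)<0$ such that
\begin{equation}\label{eq:t}
t^n x=x+n\big((x,e)w-(x,w)e\big)-\tfrac{n^2}{2}(w,w)(x,e)\,e
\end{equation}
for all $x\in V$ and $n\in\Z$. In particular, the image of $t-1$ is the plane $P(t):=\Q e+\Q w$, and its kernel is $P(t)^\perp$.
\end{lemma}

\begin{proof}
The space $e^\perp/\Q e$ is negative definite and $t$ preserves a lattice in it. So $t$ acts on it with finite order, hence trivially by Lemma~\ref{lem:three}. Choose $u\in V$ with $(u,e)=1$ and put $w=tu-u\in e^\perp$. For $x\in e^\perp$ we have $tx-x\in\Q e$, and $(tx,tu)=(x,u)$ gives $tx=x-(x,w)e$. Also $(tu,tu)=(u,u)$ gives $2(u,w)+(w,w)=0$. Thus \eqref{eq:t} holds for $n=1$ on $e^\perp$ and at $u$, hence on $V$.

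The map $Nx=(x,e)w-(x,w)e$ satisfies $N^2x=-(w,w)(x,e)e$ and $N^3=0$. So we have shown that $t=\exp N$, and \eqref{eq:t} says that $t^n=\exp (nN)$. Finally $t\ne1$ forces $w\notin\Q e$, so $(w,w)<0$.
\end{proof}

\section{Two observations from linear algebra}\label{sec:linear}

In this section we fix a subgroup $G\subset{\rm O}^+(L)$ and a $G$-stable set $\sE\subset L$ of isotropic vectors such that
\begin{itemize}
\item[i)] $\sE$ spans $V$, and $(e,e')>0$ for distinct $e,e'\in\sE$;
\item[ii)] every $e\in\sE$ has infinite stabilizer in $G$.
\end{itemize}
By a \emph{transvection at} $e\in\sE$ we mean an element $t\ne1$ of $G$ with $t\equiv1$ and $te=e$. There is one at every $e\in\sE$, because the condition $t\equiv 1$ defines a subgroup of finite index. For $g\in G$, the conjugate $gtg^{-1}$ is a transvection at $ge$, with plane $gP(t)$.

\begin{proposition}\label{prop:product}
Let $t_1,\dots,t_m$ be transvections, $m\ge2$, and suppose that the sum $W=P(t_1)+\dots+P(t_m)$ is direct. Then $g=t_1\cdots t_m$ has Salem degree $2m$.
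\end{proposition}

\begin{proof}
The space $W$ is $g$-stable. It contains two distinct elements of $\sE$, whose sum has positive square. So $W^\perp$ is negative definite and $W\cap W^\perp=0$. Suppose that $x\in W$ is fixed by $g$. Then
\[
0=gx-x=\sum_{i=1}^m (t_i-1)(t_{i+1}\cdots t_m x).
\]
The $i$-th term lies in $P(t_i)$, so every term vanishes. Taking $i=m,m-1,\dots,1$ in turn, we get $t_ix=x$ for all $i$. Hence $x\in W^\perp$, and $x=0$.

By Lemma~\ref{lem:three}, no eigenvalue of $g|_W$ is a root of unity. By Proposition~\ref{prop:salem}, the characteristic polynomial of $g|_W$ is therefore the Salem factor of $g$.
\end{proof}

\begin{proposition}\label{prop:planes}
For every subspace $W\subset V$ of codimension at least $2$, there is a transvection whose plane meets $W$ only in $0$.
\end{proposition}

\begin{proof}
Assume that the plane of every transvection meets $W$ nontrivially. Take $a\in\sE\setminus W$, a transvection $s$ at $a$, and $0\neq v\in P(s)\cap W$. Then $a,v$ is a basis of $P(s)$, and $U=W+\Q a$ is a proper subspace of $V$.

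We first find $b\in\sE$ outside $U\cup v^\perp$. By i), there are $b_1\in\sE\setminus U$ and $b_2\in\sE\setminus v^\perp$. If $b_1=b_2$ we are done. Otherwise let $r$ be a transvection at $b_2$. By \eqref{eq:t}, the vector $r^nb_1\in\sE$ is a quadratic polynomial in $n$, whose constant term is $b_1$ and whose leading coefficient is a nonzero multiple of $b_2$. So it lies in $U$ for at most two values of $n$, and in $v^\perp$ for at most two. Any other $n$ gives a suitable $b$.

Now let $t$ be a transvection at $b$, with vector $w$ as in Lemma~\ref{lem:eichler}. Since $P(t)$ meets $W$ nontrivially and $b\notin W$, we have $P(t)\subset W+\Q b$. Hence, in $V/W$, formula \eqref{eq:t} reads
\[
t^na=a+\alpha(n)\,b,\qquad t^nv=\beta(n)\,b,
\]
with polynomials $\alpha$ and $\beta$. The coefficient of $n^2$ in $\beta$ is $-\frac12(w,w)(v,b)\ne0$, so we can choose $n$ with $\beta(n)\ne0$. As $a$ and $b$ are linearly independent modulo $W$, so are $t^na$ and $t^nv$. Thus the plane $t^nP(s)$ of the transvection $t^nst^{-n}$ meets $W$ only in $0$, a contradiction.
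\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $L=L_\infty(X)$ and $\sE=\sE_\infty(X)$, and let $G$ be the image of $\Aut(X)$ in ${\rm O}(L)$. It lies in ${\rm O}^+(L)$ because it permutes $\sE$. By Lemma~\ref{lem:reduce}, we are in the setting of Section~\ref{sec:linear}, and an automorphism has the same Salem degree as its image in $G$. This degree is even and at most $d$. It remains to find an element of $G$ of Salem degree $2m$, where $m=\lfloor d/2\rfloor$.

Suppose that $d\ge4$. Starting from $W=0$, apply Proposition~\ref{prop:planes} $m$ times, each time with $W$ the sum of the planes already chosen. This gives transvections $t_1,\dots,t_m$ whose planes have direct sum. By Proposition~\ref{prop:product}, their product has Salem degree $2m$.

Suppose that $d\le3$. Then any element with an eigenvalue of modulus greater than $1$ will do. Take transvections $t,s$ at distinct $e,e'\in\sE$, with vectors $w,w'$. By \eqref{eq:t}, the map $t+t^{-1}-2$ sends $x$ to $-(w,w)(x,e)e$, and $(se,e)=-\frac12(w',w')(e,e')^2$. Since $s$ is unipotent,
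\[
\tr(ts)+\tr(t^{-1}s)-2d=-(w,w)(se,e)=\tfrac12(w,w)(w',w')(e,e')^2>0 .
\]
So $ts$ or $t^{-1}s$ has trace greater than $d$, and hence has such an eigenvalue. \qed

\begin{remark}
For $d\ge 4$ the proof gives more. The products $t_1\cdots t_j$ with $2\le j\le m$ realize every even Salem degree from $4$ to $d$. Moreover, each $t_i$ may be replaced by any nonzero power, since this does not change its plane.
\end{remark}

\section{Proof of Theorems \ref{thm:compare} and \ref{thm:ss}}\label{sec:appl}

We use the following standard facts about a K3 surface $X$.
\begin{itemize}
\item[(a)] The primitive nef isotropic classes are the fibre classes of the genus one fibrations $X\to\P^1$. The general fibre is smooth, or else it is a cuspidal rational curve and $p\in\{2,3\}$. In the cuspidal case with $p=3$, there is no fibre of type ${\rm I}_n^*$ \cite[\S\S3--4]{RS81}; see also \cite[\S4]{ES15}.
\item[(b)] A class of positive square which is orthogonal to no class of square $-2$ is mapped to an ample class by some isometry of $\NS(X)$ \cite[Chapter~8, \S2]{Hu16}.
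\item[(c)] The Euler numbers of the singular fibres of an elliptic fibration add up to at most $24$ \cite[\S3]{ES15}. A singular fibre with $n$ components has Euler number $n$ if it is of type ${\rm I}_n$. Otherwise it is called additive and has Euler number $n+1$.
\end{itemize}

\subsection{Comparison of two surfaces}
For a primitive nef isotropic class $e$, let $R_X(e)\subset e^\perp\subset\NS(X)\otimes\Q$ be the span of $e$ and of the classes of square $-2$ in $\NS(X)$ orthogonal to $e$. By Riemann--Roch and adjunction, this is the span of the fibre components. The next two lemmas are in \cite{Yu18} for $p\neq2,3$. We prove the first by the usual translation argument in place of the cone theorem, and the second as Yu does.

\begin{lemma}\label{lem:test}
We have $e\in\sE_\infty(X)$ if and only if $R_X(e)\ne e^\perp$.
\end{lemma}

\begin{proof}
Suppose that $R_X(e)\neq e^\perp$, and let $C$ be the generic fibre. The kernel of the restriction $\Pic(X)\to\Pic(C)$ is generated by fibre components, so $C$ carries a divisor class of degree zero and infinite order. The group $\Pic^0$ of a cuspidal cubic is killed by $p$, so $C$ is smooth. Translation by this class is an automorphism of $C$ of infinite order. It extends to the minimal surface $X$ and fixes $e$.

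Suppose that $R_X(e)=e^\perp$. The stabilizer of $e$ permutes the finitely many classes of fibre components. So it has a subgroup of finite index acting trivially on $e^\perp$ and on $\NS(X)/3\NS(X)$. An isometry as in Lemma~\ref{lem:eichler} moves $w\in e^\perp$. Hence this subgroup acts trivially on $\NS(X)$, and is finite.
\end{proof}

\begin{lemma}\label{lem:compare}
If $\NS(X)$ is isometric to a sublattice of finite index in $\NS(Y)$, then $\rk L_\infty(X)\ge\rk L_\infty(Y)$.
\end{lemma}

\begin{proof}
Regard $\NS(X)$ as a sublattice of $\NS(Y)$, and choose $h\in\NS(X)$ ample on $Y$. By (b) we may change the embedding so that $h$ is also ample on $X$. The class $c$ of an irreducible curve on $X$ satisfies $(c,c)\ge-2$ and $(c,h)>0$, so it is effective on $Y$ by Riemann--Roch. Hence, for $e\in\sE_\infty(Y)$, the primitive class $e'\in\NS(X)$ on the ray of $e$ is nef on $X$. As $R_X(e')\subset R_Y(e)\ne e^\perp$, Lemma~\ref{lem:test} gives $e'\in\sE_\infty(X)$.
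\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
If $\rk L_\infty(Y)\ge2$, combine Lemma~\ref{lem:compare} with Theorem~\ref{thm:main}. Otherwise $\sE_\infty(Y)$ consists of one class $e$. Every automorphism of $Y$ then fixes $e$ and acts with finite order on $e^\perp/\Q e$, so $\sdeg(Y)=0$.
\end{proof}

\subsection{Supersingular surfaces}
Let $p$ be odd and let $E$ be a supersingular elliptic curve. The Kummer surface $Y$ of $A=E\times E$ has Picard number $22$ and Artin invariant one \cite{Ogu79}.

\begin{proposition}\label{prop:kummer}
The lattice $L_\infty(Y)$ has rank $22$.
\end{proposition}

\begin{proof}
An elliptic fibration on $Y$ with at least three additive fibres belongs to $\sE_\infty(Y)$. Indeed, if its fibres have $n_y$ components, then $\sum_y(n_y-1)\le 24-6$ by (c). So $\dim R_Y(e)\le19<21=\dim e^\perp$, and Lemma~\ref{lem:test} applies. We use two kinds of such fibrations.

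Number the $2$-torsion points of $E$ as $x_1,\dots,x_4$, and let $C_{ij}\subset Y$ be the exceptional curve over $(x_i,x_j)$. The orthogonal complement of these sixteen curves is identified with $\NS(A)\otimes\Q$. It is spanned by the classes of the elliptic curves $B\subset A$ through the origin, since the two axes and the graphs of endomorphisms already span it. Each $B$ gives an elliptic fibration $Y\to (A/B)/{\pm1}$ with four fibres of type ${\rm I}_0^*$, whose class is a positive multiple of that of $B$. Hence any vector $v$ orthogonal to $L_\infty(Y)$ has the form $v=\sum a_{ij}C_{ij}$. We must show that $v=0$.

Let $F_i$ and $G_j$ be the smooth rational curves on $Y$ coming from $\{x_i\}\times E$ and $E\times\{x_j\}$. We have $(F_i,C_{ij})=(G_j,C_{ij})=1$, and there are no other intersections between these $24$ curves. Consider
\[
D=C_{12}+C_{13}+2(F_1+C_{11}+G_1+C_{21}+F_2)+C_{22}+C_{24}.
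\]
This divisor is a Kodaira fibre of type ${\rm I}_4^*$, and $(D,G_3)=1$. By (a), it defines an elliptic fibration with section $G_3$. (For non-isogenous complex elliptic curves, such fibrations are classified in \cite{Og89}.) For $i=3,4$, the curves $F_i,C_{i2},C_{i3},C_{i4}$ are disjoint from $D$. They lie in one fibre, which is additive because $F_i$ meets three other components. The section $G_3$ meets both $C_{33}$ and $C_{43}$, so these two fibres are distinct. Counting $D$, we have three additive fibres, so $(D,v)=0$. This says that
\[
a_{14}+a_{23}+a_{31}+a_{41}=0 .
\]
The same argument applies after any permutation of the rows or of the columns of $(a_{ij})$, and after transposition. Exchanging columns $2$ and $4$ and subtracting gives $a_{12}=a_{14}$. By symmetry, the matrix is constant along rows and along columns. So all its entries are equal, and the relation shows that they vanish.
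\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
By the classification of Rudakov and Shafarevich \cite{RS81}, the N\'eron--Severi lattice of any supersingular K3 surface $X$ embeds with finite index in that of the surface of Artin invariant one in the same characteristic (see also \cite[\S2]{Br16}). Lemma~\ref{lem:compare} and Proposition~\ref{prop:kummer} give $\rk L_\infty(X)=22$, and Theorem~\ref{thm:main} gives $\sdeg(X)=22$.
\end{proof}

\begin{remark}
The embedding of lattices also exists for $p=2$. In that case the surface of Artin invariant one has an automorphism of Salem degree $22$ by \cite{BC16}, and an elliptic fibration of positive Mordell--Weil rank by \cite[Table~1]{ES15}. Given these two results, Theorem~\ref{thm:compare} extends Theorem~\ref{thm:ss} to characteristic $2$. This includes Artin invariant $10$, which is not covered by \cite{Br16}.
\end{remark}

\end{document}
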